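\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\Cay{{\mathrm{Cay}}}
\newcommand\NL{{\mathrm{NL}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Negative Latin square type Cayley graphs]{Construction of negative Latin square type Cayley graphs based on disjoint Clebsch switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E30 (primary), 05B10, 51E20, 94B05 (secondary)}
\keywords{Strongly regular graph, Cayley graph, partial difference set, two-weight code, bent function, spread}

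\begin{abstract}
Let $N=2^n$ with $n\ge 6$. We construct a strongly regular Cayley graph on $\F_2^{2n}$ with negative Latin square type parameters $(N^2,r(N+1),r^2+3r-N,r^2+r)$ for every integer $r$ with $|r-N/2|<\sqrt{N/32}$. No arithmetic condition is placed on $n$ or $r$. The graphs come from a single bent function that admits at least $\sqrt{N/32}$ pairwise disjoint switchings, each of which increases $r$ by one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $k$-regular graph on $v$ vertices, neither complete nor edgeless, is {\it strongly regular} with parameters $(v,k,\lambda,\mu)$ if adjacent vertices always have $\lambda$ common neighbours and distinct nonadjacent vertices always have $\mu$. We are concerned with the {\it negative Latin square type} parameters
\begin{equation}\label{eq:param}
\NL_r(N):\qquad (v,k,\lambda,\mu)=(N^2,\ r(N+1),\ r^2+3r-N,\ r^2+r),
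\end{equation}
introduced by Mesner~\cite{Me}. Replacing $(N,r)$ by $(-N,-r)$ gives the {\it Latin square type} parameters.

Let $V$ be a finite abelian group and let $D=-D\subseteq V\setminus\{0\}$. The {\it Cayley graph} $\Cay(V,D)$ has vertex set $V$, and its edges are the pairs whose difference lies in $D$. Its eigenvalues are the sums $\psi(D)=\sum_{x\in D}\psi(x)$, where $\psi$ runs over the characters of $V$. When $V$ is elementary abelian, strongly regular Cayley graphs correspond to projective two-weight codes and to two-intersection sets; see \cite{BvM,CK,Ma}.

The basic existence question asks which $r$ occur for a given prime power $N$. In the Latin square case a union of $r$ members of a spread gives every $r$. In the negative Latin square case the question is wide open. The main sources of examples in elementary abelian groups are the following.
\begin{itemize}
\item[(1)] (Quadrics \cite{CK,Ma}) For $N=q^e$ with $e\ge2$, an elliptic quadric gives $r=N/q-1$. Further values come from quadratic forms and bent functions, see \cite{FWXY}.
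\item[(2)] (Uniform cyclotomy \cite{BMW,BWX}) If $N$ is a square, all multiples of $\sqrt N-1$ between $0$ and $N-1$ occur.
\item[(3)] (Hemisystems and Gauss periods \cite{BLMX,M,MX}) For $N=q^3$ one obtains $r=M(q^2-1)/2$ for suitable pairs $(q,M)$ with $q$ odd. Momihara~\cite{M} treated $M=3,7$ by means of three-valued Gauss periods. Momihara and Xiang~\cite{MX} reached many larger $M$, each for infinitely many primes $q$.
\end{itemize}
Jedwab and Li~\cite{JL} survey these methods together with the known product constructions. The geometric form of the question asks for the parameters of $m$-ovoids of symplectic polar spaces; see \cite{FWX,Z}.

The values of $r$ in (1)--(3) are tied to the subfields of $\F_N$. Those in (2) and (3) are multiples of a number of size at least $\sqrt N-1$. Such gaps cannot be avoided by enlarging a connection set: if one connection set of negative Latin square type properly contains another, their values of $r$ differ by more than $\sqrt N-2$ (Remark~\ref{rem:nested}).

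We show that in characteristic two a whole interval of length comparable to $\sqrt N$ can nevertheless be filled.

\begin{theorem}\label{thm:main}
Let $n\ge6$ and $N=2^n$. For every integer $r$ with
\[
\frac N2-\sqrt{\frac N{32}}\ \le\ r\ <\ \frac N2+\sqrt{\frac N{32}},
\]
there is a strongly regular Cayley graph on $(\F_2^{2n},+)$ with parameters $\NL_r(N)$. Equivalently, there is a projective binary two-weight code of length $r(N+1)$ and dimension $2n$ with weights $rN/2$ and $(r+1)N/2$.
\end{theorem}

The values $r=N/2-1$ and $r=N/2$ are classical. To our knowledge, no published construction gives an unbounded number of consecutive values of $r$, and none gives on the order of $\sqrt N$ values when $N$ is not a square. Theorem~\ref{thm:main} does both, and it applies even when $n$ is prime. It also rules out congruence obstructions to any fixed modulus.

\begin{corollary}\label{cor:cong}
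Let $n\ge6$, $N=2^n$ and $1\le M\le\sqrt{N/8}$. Then every residue class modulo $M$ contains an $r$ for which a Cayley graph on $(\F_2^{2n},+)$ with parameters $\NL_r(N)$ exists.
\end{corollary}

The proof needs no evaluation of Gauss sums. We remove a subgroup from the connection set and insert five of its cosets. This operation is modelled on the Clebsch graph, and it raises $r$ by one. Local modification is a familiar idea: Carlet~\cite{C} altered bent functions on flats, and Golubyatnikov~\cite{G} recently obtained new strongly regular graphs from graphs of negative Latin square type. The difficulty here is to perform many modifications at once. Each involves $3N/2$ of the $N^2$ group elements, so two of them placed at random share about $9/4$ nonzero elements on average. We need at least $\sqrt{N/32}$ of them with no such overlap at all.

Section~\ref{sec:prelim} contains a divisibility criterion for strong regularity and the facts on bent functions that we use. Section~\ref{sec:switch} introduces the switching. In Section~\ref{sec:families} we study two families of affine subspaces whose intersections obey different restrictions. Section~\ref{sec:construction} combines the two restrictions to produce disjoint switchings, and proves Theorem~\ref{thm:main}. Numerical values and open problems are collected in Section~\ref{sec:discussion}.

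\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is an elementary abelian group of order $N^2$, where $N=2^n\ge4$. Its characters take the values $\pm1$, and $\psi_0$ is the trivial character. We write $\Tr_k$ for the trace from $\F_{2^k}$ to $\F_2$, and $\F_4=\{0,1,\omega,\omega^2\}$.

\subsection{A divisibility criterion}
Let $r$ be an integer. We call $D\subseteq V\setminus\{0\}$ an {\it $\NL_r$-set} if
\[
|D|=r(N+1)\quad\text{and}\quad \psi(D)\in\{r,\,r-N\}\ \text{ for all }\psi\ne\psi_0 .
\]
For $0<r<N-1$, this holds if and only if $\Cay(V,D)$ is strongly regular with parameters \eqref{eq:param}; see \cite[Corollary~3.3]{Ma}. If $D$ is an $\NL_r$-set, then its complement in $V\setminus\{0\}$ has character values $-1-\psi(D)$, and so is an $\NL_{N-1-r}$-set.

A standard second moment argument shows that a congruence is enough.

\begin{lemma}\label{lem:div}
Let $D\subseteq V\setminus\{0\}$ have size $r(N+1)$. If $\psi(D)\equiv r\pmod N$ for all $\psi\neq\psi_0$, then $D$ is an $\NL_r$-set.
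\end{lemma}
\begin{proof}
Put $k=r(N+1)$. Since $0\notin D$, the orthogonality relations give
\[
\sum_{\psi\ne\psi_0}\psi(D)=-k,\qquad \sum_{\psi\ne\psi_0}\psi(D)^2=N^2k-k^2 .
\]
Therefore
\begin{align*}
\sum_{\psi\ne\psi_0}(\psi(D)-r)(\psi(D)-r+N)
&=N^2k-k^2-(N-2r)k+(N^2-1)r(r-N)\\
&=k\big(N^2-r(N+1)-N+2r+(N-1)(r-N)\big)\\
&=0 .
\end{align*}
By hypothesis each summand has the form $N^2j(j+1)$ with $j$ an integer, and is thus nonnegative. Hence every summand vanishes.
\end{proof}

\begin{remark}\label{rem:nested}
Suppose that $D\subsetneq D'$, where $D$ is an $\NL_r$-set and $D'$ is an $\NL_{r+d}$-set. By Lemma~\ref{lem:div}, $D'\setminus D$ is an $\NL_d$-set. So either $d=N-1$, or the parameter $\lambda=d^2+3d-N$ of its Cayley graph is nonnegative. In both cases $d>\sqrt N-2$.
\end{remark}

\subsection{Bent functions}
Let $A$ be an elementary abelian $2$-group. A function $F\colon A\to\F_2$ is {\it bent} if
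\[
W_F(\psi):=\sum_{x\in A}(-1)^{F(x)}\psi(x)=\pm\sqrt{|A|}
\]
for every character $\psi$ of $A$. The next two lemmas are classical \cite{Di,Mc}.

\begin{lemma}\label{lem:bent}
Let $F\colon V\to\F_2$ be bent, with $F(0)=0$ and $W_F(\psi_0)=-N$. Then $D=F^{-1}(0)\setminus\{0\}$ is an $\NL_{N/2-1}$-set.
\end{lemma}
\begin{proof}
We have $|D|=(N^2-N)/2-1=(N/2-1)(N+1)$. For $\psi\ne\psi_0$ we have $\psi(D)=W_F(\psi)/2-1=\pm N/2-1$.
\end{proof}

\begin{lemma}\label{lem:MM}
Let $\rho$ be a permutation of $\F_{2^m}$. Then $\varphi(y_1,y_2)=\Tr_m(\rho(y_1)y_2)$ is a bent function on $\F_{2^m}^2$, and $W_\varphi(\psi_0)=2^m$.
\end{lemma}
\begin{proof}
Let $\psi(y_1,y_2)=(-1)^{\Tr_m(c_1y_1+c_2y_2)}$. Summing first over $y_2$ gives $W_\varphi(\psi)=2^m(-1)^{\Tr_m(c_1\rho^{-1}(c_2))}$.
\end{proof}

\section{Clebsch switchings}\label{sec:switch}

The smallest case already shows the pattern.

\begin{example}
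Let $N=4$ and $V=\F_2^4$. The four unit vectors and their sum form an $\NL_1$-set, whose Cayley graph is the Clebsch graph with parameters $(16,5,0,2)$. Indeed, the five vectors add up to zero. A character is therefore negative on an even number of them, and its sum over them is $5$, $1$ or $-3$. Inserting these five vectors into the empty set raises $r$ from $0$ to $1$.
\end{example}

A {\it Clebsch pair} in $V$ is a pair $(K,C)$, where $K$ is a subgroup of order $N/4$ and $C$ is the union of five distinct cosets of $K$, all different from $K$, whose sum in $V/K$ is zero. We say that $(K,C)$ is {\it admissible} for $D\subseteq V\setminus\{0\}$ if
\[
K\setminus\{0\}\subseteq D\quad\text{and}\quad C\cap D=\emptyset .
\]
Two Clebsch pairs $(K,C)$ and $(K',C')$ are {\it disjoint} if $(K\cup C)\cap(K'\cup C')=\{0\}$.

\begin{proposition}\label{prop:switch}
Let $D$ be an $\NL_r$-set, and let $(K_i,C_i)$, $1\le i\le j$, be pairwise disjoint Clebsch pairs, each admissible for $D$. Then
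\[
D'=\Big(D\setminus\bigcup_{i=1}^jK_i\Big)\cup\bigcup_{i=1}^jC_i
\]
is an $\NL_{r+j}$-set.
\end{proposition}
\begin{proof}
Clearly $0\notin D'$. Admissibility and disjointness give, for every character $\psi$,
\begin{equation}\label{eq:sum}
\psi(D')=\psi(D)+\sum_{i=1}^j\big(\psi(C_i)-\psi(K_i)+1\big).
\end{equation}
For $\psi=\psi_0$ each summand equals $5N/4-N/4+1$. Hence $|D'|=(r+j)(N+1)$.

We claim that $N$ always divides $\psi(C_i)-\psi(K_i)$. If $\psi$ is nontrivial on $K_i$, both terms are zero. Otherwise $\psi$ takes constant values $\epsilon_1,\dots,\epsilon_5\in\{\pm1\}$ on the five cosets, and $\epsilon_1\cdots\epsilon_5=1$. Then
\[
\psi(C_i)-\psi(K_i)=\frac N4(\epsilon_1+\dots+\epsilon_5-1)\in\{N,0,-N\}.
\]
This proves the claim. By \eqref{eq:sum}, $\psi(D')\equiv r+j\pmod N$ for all $\psi\ne\psi_0$, and Lemma~\ref{lem:div} applies.
\end{proof}

\section{Two families of affine subspaces}\label{sec:families}

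\subsection{Cosets of a spread of an elliptic quadric}
Let $\ell\ge1$ be odd. Put
\[
V_1=\F_{2^{2\ell}},\qquad U=\{u\in V_1:u^{2^\ell+1}=1\},\qquad G=\{g\in\F_{2^\ell}:\Tr_\ell(g)=0\}.
\]
Thus $|U|=2^\ell+1$ and $|G|=2^{\ell-1}$. As $\ell$ is odd, we have $\Tr_\ell(1)=1$, $G\cap\F_4=\{0\}$, and $w^{2^\ell}=w^2$ for $w\in\F_4$. Define
\[
Q(x)=\Tr_\ell(x^{2^\ell+1}),\qquad x\in V_1 .
\]
The norm map takes each value in $\F_{2^\ell}^\ast$ exactly $2^\ell+1$ times, so
\begin{equation}\label{eq:WQ}
W_Q(\psi_0)=1-(2^\ell+1)=-2^\ell .
\end{equation}
Since $Q(x)+\Tr_{2\ell}(c^{2^\ell}x)=Q(x+c)+Q(c)$ for all $c\in V_1$, it follows that $Q$ is bent.

The subspaces $uG$, $u\in U$, form the classical spread of the elliptic quadric $Q=0$; see \cite{Dy,K}. We need to know how their cosets meet. For $u\in U$ and $w\in\F_4$ let
\[
A_u(w)=u(w+G).
\]

\begin{lemma}\label{lem:A}
\leavevmode
\begin{itemize}
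\item[(i)] The form $Q$ has the constant value $w^3$ on $A_u(w)$.
\item[(ii)] Let $u\ne u'$ and $x\in A_u(w)\cap A_{u'}(w')$. Then either $w=w'=0$ and $x=0$, or $w$ and $w'$ are distinct and both nonzero.
\end{itemize}
\end{lemma}
\begin{proof}
For $x=u(w+g)$ with $g\in G$ we have
\begin{equation}\label{eq:norm}
x^{2^\ell+1}=(w+g)(w^2+g)=w^3+(w+w^2)g+g^2 .
\end{equation}
Here $w^3$ and $w+w^2$ lie in $\F_2$, and $\Tr_\ell(g)=\Tr_\ell(g^2)=0$. This gives (i).

In (ii), part (i) shows that $w=0$ if and only if $w'=0$. It remains to treat the case $w=w'$. Write $x=u(w+g)=u'(w+g')$. By \eqref{eq:norm}, the element $h=g+g'\in G$ satisfies $h^2=(w+w^2)h$. Hence $h\in G\cap\F_2=\{0\}$. Now $(u+u')(w+g)=0$, so $w=g\in G\cap\F_4=\{0\}$ and $x=0$.
\end{proof}

\subsection{A bordered Desarguesian spread}
Let $m\ge3$, $E=\F_{2^m}$ and $E_0=\{\tau\in E:\Tr_m(\tau)=0\}$. From now on we abbreviate $\Tr_m$ to $\Tr$. Choose $a\in E_0\setminus\F_2$. The linear forms $y\mapsto\Tr(y)$ and $y\mapsto\Tr(ay)$ are independent, so there is $b\in E_0$ with $\Tr(ab)=1$. Thus
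\begin{equation}\label{eq:ab}
\Tr(a^2)=\Tr(b^2)=0,\qquad\Tr(ab)=1 .
\end{equation}
Let $P=\{0,a,b,a+b\}$, a subgroup of $E_0$ of order four. Define $\pi\colon E\to P$ by
\[
\pi(y)=\Tr(by)\,a+\Tr(ay)\,b .
\]
By \eqref{eq:ab},
\begin{equation}\label{eq:pi}
\pi(\beta)=\beta\quad\text{and}\quad\Tr(\beta\pi(y))=\Tr(\beta y)\qquad(\beta\in P,\ y\in E).
\end{equation}

Put $V_2=P\times P\times E\times E$. For $\tau\in E_0$ and $\beta,\gamma\in P$ let
\[
B_\tau(\beta,\gamma)=\{(\beta,\ \gamma+\pi(\tau y),\ y,\ \tau^2y+\tau\beta):y\in E\}\subseteq V_2 .
\]
The last two coordinates describe a line of slope $\tau^2$ in the affine plane over $E$. Bordering such a line by terms involving the square root of its slope is the device that turns a symplectic spread into a Kerdock set \cite{K}. Here we use a border of dimension two.

We next define a bent function adapted to these sets. Let $\beta\in P\setminus\{0\}$. Since $\Tr(\beta^2)=0$, the equation $X^2+X=\beta^2$ has a root in $E$. Write such a root as $\beta\nu_\beta$. Then $\nu_\beta\ne0$ and
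\begin{equation}\label{eq:nu}
\beta\nu_\beta^2+\nu_\beta+\beta=0 .
\end{equation}
Define functions on $E^2$ by
\[
\varphi_0(y_1,y_2)=\Tr(y_1^{2^m-2}y_2),\qquad
\varphi_\beta(y_1,y_2)=\Tr(\nu_\beta^2y_1y_2)\quad(\beta\ne0).
\]
The first is Dillon's function \cite{Di}. Finally, define $H\colon V_2\to\F_2$ by
\[
H(\beta,z,y_1,y_2)=\Tr\big(\beta(z+a+b)\big)+\varphi_\beta(y_1,y_2).
\]

\begin{lemma}\label{lem:H}
The function $H$ is bent, and $W_H(\psi_0)=2^{m+2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:ab}, the trace form is nondegenerate on $P$. So every character of $V_2$ has the form
\[
\psi(\beta,z,y_1,y_2)=(-1)^{\Tr(\alpha\beta+\zeta z)}\chi(y_1,y_2),
\]
where $\alpha,\zeta\in P$ and $\chi$ is a character of $E^2$. In $W_H(\psi)$ the sum over $z$ vanishes unless $\beta=\zeta$. Hence
\[
W_H(\psi)=4\,(-1)^{\Tr(\zeta(\alpha+a+b))}\,W_{\varphi_\zeta}(\chi).
\]
Lemma~\ref{lem:MM} applies to each $\varphi_\zeta$, and both assertions follow.
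\end{proof}

\begin{lemma}\label{lem:B}
\leavevmode
\begin{itemize}
\item[(i)] The function $H$ has the constant value $\Tr(\beta(\gamma+a+b))$ on $B_\tau(\beta,\gamma)$.
\item[(ii)] Let $\tau\ne\tau'$ and $\xi\in B_\tau(\beta,\gamma)\cap B_{\tau'}(\beta',\gamma')$. Then
\[
\beta=\beta'=\gamma+\gamma' .
\]
If moreover $\beta=\gamma=0$, then $\xi=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:pi}, it suffices to show that
\begin{equation}\label{eq:vanish}
\Tr(\beta\tau y)+\varphi_\beta(y,\tau^2y+\tau\beta)=0\qquad(y\in E).
\end{equation}
For $\beta=0$ the left side is $0$ if $y=0$, and is $\Tr(\tau^2)=0$ otherwise. For $\beta\ne0$ it equals
\[
\Tr\big(\beta\tau y+(\nu_\beta\tau y)^2+\nu_\beta^2\beta\tau y\big)
=\Tr\big((\beta+\nu_\beta+\beta\nu_\beta^2)\tau y\big),
\]
which is zero by \eqref{eq:nu}.

(ii) The first coordinate gives $\beta=\beta'$. Let $y$ be the third coordinate of $\xi$. The fourth gives $(\tau+\tau')^2y=(\tau+\tau')\beta$, that is, $(\tau+\tau')y=\beta$. The second now gives
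\[
\gamma+\gamma'=\pi\big((\tau+\tau')y\big)=\pi(\beta)=\beta .
\]
If $\beta=\gamma=0$, then $y=0$, and so $\xi=0$.
\end{proof}

\section{Construction of disjoint switchings}\label{sec:construction}

We keep the notation of Section~\ref{sec:families}, and set
\[
V=V_1\times V_2,\qquad n=\ell+m+2,\qquad N=2^n .
\]
Then $|V|=N^2$. Let $F(x,\xi)=Q(x)+H(\xi)$. By \eqref{eq:WQ} and Lemma~\ref{lem:H}, $F$ is bent with $F(0)=0$ and $W_F(\psi_0)=-N$. So Lemma~\ref{lem:bent} shows that
\[
D_0=F^{-1}(0)\setminus\{0\}
\]
is an $\NL_{N/2-1}$-set.

The restrictions in Lemmas~\ref{lem:A} and~\ref{lem:B} involve only the {\it labels} $(w,\beta,\gamma)$, and not $u$ or $\tau$. Our task is therefore reduced to a finite one in the group $\Omega=\F_4\times P\times P$ of order $64$.

\subsection{A configuration of twelve labels}
Consider the following elements of $\Omega$:
\begin{gather*}
\kappa=(1,a,0),\qquad f_1=(1,0,0),\qquad f_2=(\omega,0,b),\\
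f_3=(\omega,0,a+b),\qquad f_4=(0,b,0),\qquad f_5=(1,b,a).
\end{gather*}
Note that $f_1+\dots+f_5=0$. Put
\[
S_0=\{0,\kappa\},\qquad S_1=\bigcup_{i=1}^5(f_i+S_0).
\]
Table~\ref{tab:labels} lists the twelve elements of $S_0\cup S_1$. They are distinct.

\begin{table}[ht]
\caption{The pairs $(w,\gamma)$ with $(w,\beta,\gamma)\in S_0\cup S_1$.}\label{tab:labels}
\centering
\begin{tabular}{c|c|l}
$\beta$ & in $S_0$ & in $S_1$\\ \hline
$0$ & $(0,0)$ & $(1,0),\ (\omega,b),\ (\omega,a+b)$\\
$a$ & $(1,0)$ & $(0,0),\ (\omega^2,b),\ (\omega^2,a+b)$\\
$b$ & & $(0,0),\ (1,a)$\\
$a+b$ & & $(1,0),\ (0,a)$
\end{tabular}
\end{table}

\begin{lemma}\label{lem:labels}
\leavevmode
\begin{itemize}
\item[(i)] The expression $w^3+\Tr(\beta(\gamma+a+b))$ equals $0$ on $S_0$ and $1$ on $S_1$.
\item[(ii)] Let $(w,\beta,\gamma)$ and $(w',\beta,\gamma')$ be elements of $S_0\cup S_1$, possibly equal, with $\gamma+\gamma'=\beta$. Suppose that either $w=w'=0$, or $w$ and $w'$ are distinct and both nonzero. Then both elements are $(0,0,0)$.
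\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $t=\Tr(\beta(\gamma+a+b))$, and read each row of Table~\ref{tab:labels} from left to right. By \eqref{eq:ab}, the pairs $(w^3,t)$ are as follows:
\[
\begin{array}{ll}
\beta=0: & (0,0),\ (1,0),\ (1,0),\ (1,0);\\
\beta=a: & (1,1),\ (0,1),\ (1,0),\ (1,0);\\
\beta=b: & (0,1),\ (1,0);\\
\beta=a+b: & (1,0),\ (0,1).
\end{array}
\]
So $w^3+t$ vanishes exactly at the two elements of $S_0$.

(ii) If $\beta\in\{b,a+b\}$, then $\gamma+\gamma'\in\{0,a\}$, contrary to $\gamma+\gamma'=\beta$. If $\beta=a$, then $\gamma+\gamma'=a$ forces $\{\gamma,\gamma'\}=\{b,a+b\}$. This gives $w=w'=\omega^2$, which is excluded. Hence $\beta=0$ and $\gamma=\gamma'$. If $\gamma\ne0$, then $w=w'=\omega$, which is also excluded. Thus $\gamma=0$ and $w,w'\in\{0,1\}$, and the hypothesis leaves only $w=w'=0$.
\end{proof}

\subsection{The Clebsch pairs}
For $u\in U$ and $\tau\in E_0$, define
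\begin{align*}
K_{u,\tau}&=\bigcup_{(w,\beta,\gamma)\in S_0}A_u(w)\times B_\tau(\beta,\gamma),\\
C_{u,\tau}&=\bigcup_{(w,\beta,\gamma)\in S_1}A_u(w)\times B_\tau(\beta,\gamma).
\end{align*}

\begin{proposition}\label{prop:pairs}
Each $(K_{u,\tau},C_{u,\tau})$ is a Clebsch pair admissible for $D_0$. If $u\ne u'$ and $\tau\ne\tau'$, then $(K_{u,\tau},C_{u,\tau})$ and $(K_{u',\tau'},C_{u',\tau'})$ are disjoint.
\end{proposition}
\begin{proof}
The map $\Theta\colon\Omega\times G\times E\to V$ given by
\[
\Theta\big((w,\beta,\gamma),g,y\big)=\big(u(w+g);\ \beta,\ \gamma+\pi(\tau y),\ y,\ \tau^2y+\tau\beta\big)
\]
is additive. It is injective, because $G\cap\F_4=\{0\}$. Hence $K_{u,\tau}=\Theta(S_0\times G\times E)$ is a subgroup of order $2\cdot2^{\ell-1}\cdot2^m=N/4$. The set $C_{u,\tau}$ is the union of the cosets $\Theta(f_i,0,0)+K_{u,\tau}$, $1\le i\le5$. These are distinct, differ from $K_{u,\tau}$, and have sum zero. So we have a Clebsch pair.

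By Lemmas~\ref{lem:A}(i) and~\ref{lem:B}(i), $F$ has the value $w^3+\Tr(\beta(\gamma+a+b))$ on $A_u(w)\times B_\tau(\beta,\gamma)$. By Lemma~\ref{lem:labels}(i), $F$ is $0$ on $K_{u,\tau}$ and $1$ on $C_{u,\tau}$. This proves admissibility.

Now let $u\ne u'$ and $\tau\ne\tau'$, and suppose that
\[
(x,\xi)\in\big(A_u(w)\times B_\tau(\beta,\gamma)\big)\cap\big(A_{u'}(w')\times B_{\tau'}(\beta',\gamma')\big),
\]
where both labels lie in $S_0\cup S_1$. Lemma~\ref{lem:B}(ii) gives $\beta=\beta'=\gamma+\gamma'$. Lemma~\ref{lem:A}(ii) shows that $w=w'=0$, or that $w$ and $w'$ are distinct and nonzero. By Lemma~\ref{lem:labels}(ii), both labels are $(0,0,0)$. Lemmas~\ref{lem:A}(ii) and~\ref{lem:B}(ii) then give $x=0$ and $\xi=0$.
\end{proof}

\begin{theorem}\label{thm:precise}
Let $\ell\ge1$ be odd and let $m\ge3$. Put
\[
N=2^{\ell+m+2},\qquad T=\min\{2^\ell+1,\ 2^{m-1}\}.
\]
Then the elementary abelian group of order $N^2$ contains an $\NL_r$-set for every integer $r$ with $N/2-T\le r\le N/2+T-1$.
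\end{theorem}
\begin{proof}
Choose distinct $u_1,\dots,u_T\in U$ and distinct $\tau_1,\dots,\tau_T\in E_0$. By Propositions~\ref{prop:switch} and~\ref{prop:pairs}, for $0\le j\le T$ the set
\begin{equation}\label{eq:Dj}
D_j=\Big(D_0\setminus\bigcup_{i=1}^jK_{u_i,\tau_i}\Big)\cup\bigcup_{i=1}^jC_{u_i,\tau_i}
\end{equation}
is an $\NL_{N/2-1+j}$-set. Its complement in $V\setminus\{0\}$ is an $\NL_{N/2-j}$-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cong}]
Given $n\ge6$, take $\ell=2\lfloor n/4\rfloor-1$ and $m=n-2-\ell$. Then $\ell$ is odd and positive, $m\ge3$, and
\[
\ell\ge\frac{n-5}2,\qquad m-1\ge\frac{n-4}2 .
\]
Hence $T\ge2^{(n-5)/2}=\sqrt{N/32}$. Also $T\le 2^{m-1}\le N/16$, so the values of $r$ in Theorem~\ref{thm:precise} satisfy $0<r<N-1$. This gives the graphs.

If the elements of an $\NL_r$-set $D$ are used as the columns of a generator matrix, the nonzero weights of the resulting code are the numbers $(|D|-\psi(D))/2$ with $\psi\ne\psi_0$. These are $rN/2$ and $(r+1)N/2$. The same formula recovers an $\NL_r$-set from such a code.

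Finally, Theorem~\ref{thm:precise} supplies $2T\ge\sqrt{N/8}$ consecutive values of $r$, which proves Corollary~\ref{cor:cong}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Table~\ref{tab:values} shows the first intervals given by Theorem~\ref{thm:precise}. For instance, $n=6$ yields strongly regular Cayley graphs with parameters $(4096,1885,864,870)$ and $(4096,1950,926,930)$.

\begin{table}[ht]
\caption{Values of $r$ obtained for $N=2^n$.}\label{tab:values}
\centering
\begin{tabular}{c|c|c|c}
$n$ & $(\ell,m)$ & $T$ & $r$\\ \hline
$6$ & $(1,3)$ & $3$ & $29,\dots,34$\\
$7$ & $(1,4)$ & $3$ & $61,\dots,66$\\
$8$ & $(3,3)$ & $4$ & $124,\dots,131$\\
$9$ & $(3,4)$ & $8$ & $248,\dots,263$\\
$10$ & $(3,5)$ & $9$ & $503,\dots,520$\\
$11$ & $(3,6)$ & $9$ & $1015,\dots,1032$\\
$12$ & $(5,5)$ & $16$ & $2032,\dots,2063$\\
$13$ & $(5,6)$ & $32$ & $4064,\dots,4127$
\end{tabular}
\end{table}

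The construction also gives many sets with the same parameters. Let $\ell\ge3$, and fix nonzero $g\in G$ and $y\in E$. The element $(ug;\,0,\pi(\tau y),y,\tau^2y)$ lies in $K_{u',\tau'}$ only when $(u',\tau')=(u,\tau)$. This follows from Lemma~\ref{lem:A}(ii) and a comparison of the last two coordinates. Hence the set $D_T$ in \eqref{eq:Dj} determines the matching $\{(u_i,\tau_i):1\le i\le T\}$. There are at least $T!$ such matchings, while $|\mathrm{GL}(2n,2)|<2^{4n^2}$. With $\ell$ and $m$ chosen as in the proof of Theorem~\ref{thm:main}, we obtain $2^{\Omega(n\sqrt N)}$ pairwise inequivalent two-weight codes with $r=N/2+T-1$. We make no claim about the number of isomorphism classes of the graphs.

Theorem~\ref{thm:main} falls well short of determining all possible $r$. It concerns only values near $N/2$, and these form a vanishing proportion of the integers between $0$ and $N-1$. The limit of the method is visible in Proposition~\ref{prop:pairs}. Two of our switchings must differ in both $u$ and $\tau$, whereas $|U|\,|E_0|$ has order $N$. Uniform cyclotomy also stops at about $\sqrt N$ values, for the different reason given in Remark~\ref{rem:nested}.

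\begin{problem}
Is there a constant $c>0$ such that, for all large $n$, the group $\F_2^{2n}$ contains $\NL_r$-sets for at least $N^{1/2+c}$ values of $r$? Does a positive proportion of all $r$ occur?
\end{problem}

Now let $N$ be a power of an odd prime $p$. In an elementary abelian group of order $N^2$, the connection set of a Cayley graph with parameters $\NL_r(N)$ is invariant under $\F_p^\ast$; see \cite{Ma}. Thus $p-1$ divides $r(N+1)$, and $r$ is a multiple of $(p-1)/2$. In particular, consecutive values cannot occur when $p\ge5$.

\begin{problem}
For a fixed odd prime $p$ and a large power $N$ of $p$, do all multiples of $(p-1)/2$ in some interval of length comparable to $\sqrt N$ occur as values of $r$?
\end{problem}

\end{document}
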